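\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\N}{\nabla}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[T-duality and renormalization group flow]{T-duality, the Leibniz rule, and renormalization group flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Streets' theorem that T-duality carries solutions of the $B$-field renormalization group flow to solutions, after a shift of the dilaton. The Buscher rules say that a certain two-tensor on the correspondence space is a product of two one-forms. We differentiate this product and insert the result into a first-order weak formulation of the flow. The proof needs no Courant bracket, no connection with torsion, and no Kaluza--Klein curvature formula.
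\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold with a closed three-form $H_0$. For a Riemannian metric $g$ and a two-form $b$, write $H = H_0 + db$ and $H^2_{ij} = H_{ipq}H_j^{\ pq}$. The \emph{$B$-field renormalization group flow}, in the gauge determined by a family of functions $f_t$, is
\begin{gather} \label{flow}
\begin{split}
\dt g &= -2\Rc + \tfrac12 H^2 + L_{\N f}\, g,\\
\dt b &= -d^*_g H + i_{\N f} H.
\end{split}
\end{gather}
This system, also called generalized Ricci flow, governs the one-loop renormalization of the two-dimensional sigma model. Buscher \cite{B1, B2} found that such a model with a circle symmetry is equivalent to a second one, its T-dual, whose target may have quite different geometry. The purpose of this paper is to give a simple proof of the theorem of Streets that the two targets remain dual along the flow. The definitions are recalled in \S\ref{background}.

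\begin{thm}[{\cite[Theorem 1.2]{S}}] \label{main}
Let $(M, H_0, \theta)$ and $(\bar M, \bar H_0, \bar\theta)$ be topologically T-dual circle bundles, with the actions generated by $e$ and $\bar e$. Let $(g_t, b_t)$ and $f_t$ be smooth $S^1$-invariant families on $M$, let $(\bar g_t, \bar b_t)$ be the T-dual of $(g_t, b_t)$, and set
\[
\bar f_t = f_t + \log \phi_t, \qquad \phi_t = g_t(e,e) = \bar g_t(\bar e, \bar e)^{-1}.
\]
Then $(g_t, b_t)$ solves \eqref{flow} with gauge $f_t$ if and only if $(\bar g_t, \bar b_t)$ solves \eqref{flow} with gauge $\bar f_t$.

In particular, if $(g_t, b_t)$ is the unique solution with gauge $f_t$ and initial value $(g,b)$, then $(\bar g_t, \bar b_t)$ is the unique invariant solution with initial value $(\bar g, \bar b)$ whose gauge is obtained from $f_t$ by this rule.
\end{thm}

\begin{rmk}
No compactness is assumed. If the initial value and $f_t$ are invariant, then a unique solution is automatically invariant, because its rotations solve the same problem. As in \cite{S}, we do not study the general well-posedness of \eqref{flow}. In any class where the problem on $\bar M$ with $\bar f_t$ prescribed in advance has a unique solution and which contains the dual family, the first assertion identifies the two.
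\end{rmk}

Several proofs are known. In the physics literature the compatibility of T-duality with the flow was verified in components by Haagensen \cite{Haag}; see also \cite{Bor, HO}. Streets \cite{S} computes the Kaluza--Klein decomposition of every term of \eqref{flow} and compares five evolution equations. One can also combine the gradient property of the flow \cite{OSW} with the duality invariance of the reduced action \cite{MS}, which requires both the first variation and the Kaluza--Klein decomposition of the scalar curvature. Proofs through Courant algebroids, which cover more general dualities, are due to Garcia-Fernandez \cite{GF} and \v{S}evera--Valach \cite{SV1, SV2}; see also \cite[\S 10.3]{GFS}, \cite{DMS} and the recent account in \cite{Cus}.

The shortest earlier argument we know is the one based on \cite{SV2}. To reach Theorem \ref{main} it uses:
\begin{enumerate}
\item the theorem of Cavalcanti--Gualtieri \cite{CG} that T-duality preserves the Courant bracket;
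\item the expression of the two Bismut connections through this bracket;
\item the translation of deformations of a generalized metric into variations of $g+b$;
\item a bracket formula for the generalized Ricci tensor with a divergence operator, and its identification with the right side of \eqref{flow};
\item the transformation law of the divergence operator.
\end{enumerate}
We replace (1)--(3) by one observation. On the correspondence space the Buscher rules read
\[
(g + b) - (\bar g + \bar b) + \theta \wedge \bar\theta = \lambda \otimes \rho
\]
for two one-forms $\lambda$ and $\rho$. By the Leibniz rule, \emph{every first derivative of the left side vanishes on $\ker\lambda \times \ker\rho$}. This applies equally to the time derivative and to Lie derivatives. First derivatives suffice, because two integrations by parts remove all second derivatives from \eqref{flow}. This takes the place of (4). Step (5) is the usual one. The only fact about curvature that we use is the Ricci identity for the Levi-Civita connection.

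The ingredients have the following antecedents. The factorization is a tensorial form of completing the square in the first-order action of Buscher and Ro\v{c}ek--Verlinde \cite{B1, RV}. Its skew part appears in \cite[\S 3.3]{W} and, differentiated, in \cite[Lemma 5.7]{S}. The two kernels are the graphs of Hassan's two identifications of tangent spaces (\cite{Has}, see \cite[\S 3]{Bor}). The integral identity of Lemma \ref{weak} is Yano's formula \cite{Y} when $H = 0$ and $f = 0$, and in general it is an integrated counterpart of the identity behind \cite[Proposition 3.3]{SV2}. The reading of the dilaton shift as an equality of weighted volumes is standard, cf.\ \cite{GF}. Our contribution is to obtain the theorem by differentiating the factorization. None of the results just cited is assumed.

The paper is organized as follows. In \S\ref{background} we recall T-duality and establish the factorization. In \S\ref{proofsec} we prove Theorem \ref{main} and give an example.

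\section{Background on T-duality} \label{background}

We regard two-forms as two-tensors, with $\alpha \wedge \gamma = \alpha \otimes \gamma - \gamma \otimes \alpha$ for one-forms, and we write $\alpha^2 = \alpha \otimes \alpha$.

\subsection{Topological T-duality}

Let $M$ and $\bar M$ be principal bundles over $B$ with group $S^1 = \mathbb R / 2\pi\mathbb Z$. Let $e$ and $\bar e$ generate the actions, and let $\theta$ and $\bar\theta$ be connection forms, so that $\theta(e) = \bar\theta(\bar e) = 1$. The \emph{correspondence space} $N = M \times_B \bar M$ is a principal $T^2$-bundle over $B$, with projections $p : N \to M$ and $\bar p : N \to \bar M$. We also write $e$ and $\bar e$ for the generators on $N$, where they span $\ker \bar p_*$ and $\ker p_*$ respectively. Pullbacks are omitted from the notation, and invariant functions are identified with functions on $B$.

\begin{defn}[\cite{BEM, CG}]
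Let $H_0$ and $\bar H_0$ be invariant closed three-forms on $M$ and $\bar M$. The triples $(M, H_0, \theta)$ and $(\bar M, \bar H_0, \bar\theta)$ are \emph{topologically T-dual} if on $N$
\begin{equation} \label{top}
H_0 - \bar H_0 = d(\theta \wedge \bar\theta).
\end{equation}
\end{defn}

\subsection{Geometric T-duality}

An invariant metric and two-form on $M$ can be written in exactly one way as
\begin{equation} \label{pair}
g = h + \phi\,(\theta + a)^2, \qquad b = \theta \wedge \eta + c,
\end{equation}
with a metric $h$, a positive function $\phi$, one-forms $a, \eta$ and a two-form $c$, all on $B$.

\begin{defn}
The \emph{T-dual} of \eqref{pair} is the pair on $\bar M$ given by the Buscher rules
\begin{equation} \label{buscher}
\bar g = h + \phi^{-1} (\bar\theta + \eta)^2, \qquad \bar b = \bar\theta \wedge a + c - a \wedge \eta.
\end{equation}
\end{defn}

In the notation of \cite[\S 5]{S} we have $\phi = g_0$, $a = g_1/g_0$, $\eta = -b_1$ and $c = b_2$. The substitution $(h, \phi, a, \eta, c) \mapsto (h, \phi^{-1}, \eta, a, c - a \wedge \eta)$ is an involution, so T-duality is a bijection between invariant pairs on $M$ and on $\bar M$.

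\begin{lemma} \label{factor}
For T-dual pairs there are $T^2$-invariant one-forms $\lambda, \rho$ on $N$, depending smoothly on the pairs, such that
\begin{equation} \label{Q}
Q := (g + b) - (\bar g + \bar b) + \theta \wedge \bar\theta = \lambda \otimes \rho.
\end{equation}
At every point, each of $\ker\lambda$ and $\ker\rho$ projects isomorphically onto the tangent spaces of both $M$ and $\bar M$, and $g = \bar g$ on each of them.
\begin{proof}
Put $\omega = \theta + a$ and $\bar\omega = \bar\theta + \eta$. By \eqref{pair} and \eqref{buscher},
\[
Q = \phi\,\omega^2 - \phi^{-1} \bar\omega^2 + \omega \wedge \bar\omega = (\omega - \phi^{-1} \bar\omega) \otimes (\phi\,\omega + \bar\omega).
\]
Let $\lambda$ and $\rho$ be the two factors. Both are nonzero on $e$ and on $\bar e$, so their kernels are complementary to the fibers of $\bar p$ and of $p$. If $U$ lies in either kernel, then $g(U,U) - \bar g(U,U) = Q(U,U) = 0$.
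\end{proof}
\end{lemma}

\begin{rmk}
In \cite{S} the dual pair is introduced through the map of \cite{CG}, which sends $p_* Y + \xi$ to $\bar p_* Y + \bar\xi$ whenever $Y \in TN$ and $\bar\xi = \xi - i_Y(\theta \wedge \bar\theta)$. The equation $Q(\cdot, Y) = 0$ for $Y \in \ker\rho$ says exactly that this map carries the graph of $Y \mapsto (g+b)(\cdot, Y)$ onto the corresponding graph for $\bar g + \bar b$. Hence the two definitions agree.
\end{rmk}

\section{Proof of Theorem \ref{main}} \label{proofsec}

The two equations in \eqref{flow} are the symmetric and skew parts of
\begin{equation} \label{beta}
\dt (g + b) = \beta, \qquad \beta := -2(\Rc - \N^2 f) + \tfrac12 H^2 - d^*_g H + i_{\N f} H.
\end{equation}
Here $\N$ is the Levi-Civita connection and $(d^*_g H)_{ij} = -\N^k H_{kij}$. For a vector field $X$ put $X^\flat = i_X g$ and
\[
A^\pm_X = L_X g + i_X H \pm d X^\flat, \qquad \dv_f X = \dv X + X(f).
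\]
The inner product of two-tensors is $\IP{S, T} = S_{pq} T^{pq}$. Bars denote the same objects formed from $(\bar g, \bar H, \bar f)$, where $\bar H = \bar H_0 + d\bar b$.

\subsection{Curvature calculation}

The following identity does not involve the circle action.

\begin{lemma} \label{weak}
If $X$ and $Y$ are vector fields on $M$ and $X$ has compact support, then
\begin{equation} \label{weakeq}
\int_M \beta(X, Y)\, e^f dV_g = \int_M \Big( \tfrac12 \IP{A^-_X, A^+_Y} - 2 \dv_f X \, \dv_f Y \Big)\, e^f dV_g.
\end{equation}
\begin{proof}
In an orthonormal frame,
\[
(A^-_X)_{pq} = 2 \N_q X_p + X_i H_{ipq}, \qquad (A^+_Y)_{pq} = 2 \N_p Y_q + Y_j H_{jpq},
\]
and therefore
\[
\tfrac12 \IP{A^-_X, A^+_Y} = 2 \N_q X_p \N_p Y_q - H_{kij} \N_k (X_i Y_j) + \tfrac12 H^2(X, Y).
\]
Integrate by parts with respect to $e^f dV_g$. The middle term becomes $(-d^*_g H + i_{\N f} H)(X, Y)$. The first term becomes
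\[
-2 X_p \big( \N_q \N_p Y_q + \N_q f \, \N_p Y_q \big) = -2 X(\dv_f Y) - 2 (\Rc - \N^2 f)(X, Y),
\]
by the Ricci identity $\N_q \N_p Y_q = \N_p \N_q Y_q + \Rc_{pq} Y_q$. A second integration by parts turns $-2X(\dv_f Y)$ into $2 \dv_f X \dv_f Y$.
\end{proof}
\end{lemma}

\subsection{Variational calculation}

A $T^2$-invariant vector field on $N$ projects to invariant vector fields on $M$ and on $\bar M$. We denote all three by the same letter. This is consistent with omitting pullbacks, since Lie derivatives and interior products along related vector fields commute with pullback.

\begin{lemma} \label{leibniz}
Consider a smooth family of T-dual pairs. Fix a time, and let $X$ and $Y$ be invariant sections of $\ker\lambda$ and $\ker\rho$ respectively at that time. Then, as bilinear forms on $\ker\lambda \times \ker\rho$,
\[
\dt (g + b) = \dt (\bar g + \bar b), \qquad A^-_X = \bar A^-_X, \qquad A^+_Y = \bar A^+_Y.
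\]
\begin{proof}
If $D$ is any of $\dt$, $L_X$, $L_Y$, then
\[
DQ = D\lambda \otimes \rho + \lambda \otimes D\rho
\]
vanishes on $\ker\lambda \times \ker\rho$. For $D = \dt$ this is the first claim, since $\theta \wedge \bar\theta$ does not depend on $t$.

Now let $s = g - \bar g$ and $\sigma = b - \bar b + \theta \wedge \bar\theta$ be the symmetric and skew parts of $Q$. By \eqref{top} we have $d\sigma = H - \bar H$. From $Q(X, \cdot) = 0$ and $Q(\cdot, Y) = 0$ we get $i_X \sigma = -i_X s$ and $i_Y \sigma = i_Y s$. Cartan's formula then gives
\begin{align*}
L_X Q &= L_X s + i_X (H - \bar H) - d\, i_X s = A^-_X - \bar A^-_X,\\
L_Y Q &= L_Y s + i_Y (H - \bar H) + d\, i_Y s = A^+_Y - \bar A^+_Y. \qedhere
\end{align*}
\end{proof}
\end{lemma}

\subsection{Duality of the flows}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a time, and take $X$ and $Y$ as in Lemma \ref{leibniz}, with $X$ compactly supported. We compare the right sides of \eqref{weakeq} on $M$ and on $\bar M$.

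The fibers of $M$ and $\bar M$ have lengths $2\pi\phi^{1/2}$ and $2\pi\phi^{-1/2}$, and $e^{\bar f} = \phi\, e^f$. Hence $e^f dV_g$ and $e^{\bar f} dV_{\bar g}$ push forward to the same measure $d\nu = 2\pi e^f \phi^{1/2} dV_h$ on $B$. It follows that an invariant vector field $Z$ on $N$ has the same weighted divergence on $M$ and on $\bar M$, since each is the function $w$ on $B$ determined by
\[
\int_B u\, w \, d\nu = -\int_B Z(u)\, d\nu \qquad \text{for all } u \in C^\infty_c(B).
\]

At a point of $N$ choose $g$-orthonormal bases $\{U_i\}$ of $\ker\lambda$ and $\{V_j\}$ of $\ker\rho$. By Lemma \ref{factor} each projects to an orthonormal basis on both $M$ and $\bar M$. The inner product of two-tensors may be computed with a different orthonormal basis in each slot, so Lemma \ref{leibniz} gives
\[
\IP{A^-_X, A^+_Y}_g = \sum_{i,j} A^-_X(U_i, V_j)\, A^+_Y(U_i, V_j) = \IP{\bar A^-_X, \bar A^+_Y}_{\bar g}.
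\]

The two right sides therefore agree, and Lemma \ref{weak} yields
\[
\int_B \beta(X, Y)\, d\nu = \int_B \bar\beta(X, Y)\, d\nu.
\]
As $X$ may be multiplied by any smooth function on $B$, we have $\beta(X,Y) = \bar\beta(X,Y)$ pointwise. The values of $X \in \ker\lambda$ and $Y \in \ker\rho$ at a given point are arbitrary, because by Lemma \ref{factor} every invariant vector field on $M$ lifts to an invariant section of either kernel. Together with the first identity of Lemma \ref{leibniz}, this shows that
\[
\dt (g + b) - \beta = \dt (\bar g + \bar b) - \bar\beta \qquad \text{on } \ker\lambda \times \ker\rho.
\]
Both kernels project onto $TM$ and onto $T\bar M$. So the left side vanishes as a tensor on $M$ if and only if the right side vanishes as a tensor on $\bar M$. This is the first assertion.

For the second, take any invariant solution on $\bar M$ with initial value $(\bar g, \bar b)$ and gauge given by the stated rule. It is the dual of a family on $M$ with initial value $(g,b)$. By the first assertion this family solves \eqref{flow} with gauge $f_t$, so it equals $(g_t, b_t)$.
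\end{proof}

\subsection{Example}

\begin{ex}
The well-known duality between the cigar and the trumpet illustrates the dilaton shift. Let $M = \bar M = (0, \infty) \times S^1$, with $\theta = dy$, $\bar\theta = d\bar y$ and $H_0 = \bar H_0 = 0$. The data
\[
g = dr^2 + \tanh^2 r \, dy^2, \qquad b = 0, \qquad f = 2 \log\cosh r
\]
satisfy $\Rc = \N^2 f = 2 (\cosh r)^{-2} g$, and so form a stationary solution of \eqref{flow}. Theorem \ref{main} produces the stationary solution
\[
\bar g = dr^2 + \coth^2 r \, d\bar y^2, \qquad \bar b = 0, \qquad \bar f = f + \log\tanh^2 r = 2 \log\sinh r.
\]
Indeed, the Ricci tensor of $\bar g$ and the Hessian of $\bar f$ both equal $-2 (\sinh r)^{-2} \bar g$.
\end{ex}

\end{document}
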